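\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{An elementary proof of the decay of Fourier coefficients for products of eigenfunctions on real-analytic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charron and Pagano proved that the Laplace-Beltrami eigenfunctions of a closed real-analytic manifold $M$ satisfy $|\int_M \phi_i\prod_j\phi_{k_j}|\leq e^{-c\la_i}\prod_j e^{C\la_{k_j}}$, where $c$ and $C$ depend on $M$ alone. We give a short proof by integration by parts and the Ricci identity. It uses no analytic regularity theorem, no holomorphic extension of eigenfunctions and no microlocal analysis. We also show that $99\%$ of the $L^2$-mass of the product lies at frequencies $\la_i\leq C'\sum_j\la_{k_j}$, with $C'$ independent of the number of factors.
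\end{abstract}

\maketitle

\section{Introduction and main results}

Let $(M,g)$ be a closed connected real-analytic Riemannian manifold of dimension $d$, and let $\{\phi_i\}_{i\geq0}$ be an orthonormal basis of $L^2(M)$ made of eigenfunctions of the non-negative Laplace-Beltrami operator:
$$\Delta\phi_i=\la_i^2\phi_i,\qquad 0=\la_0<\la_1\leq\la_2\leq\dots$$
The Fourier coefficients of a function $f$ are the numbers
$$c_i(f):=\int_M f\phi_i.$$

On a flat torus, a product $f=\phi_{k_1}\cdots\phi_{k_n}$ contains no frequency above $\sum_j\la_{k_j}$. How much of this remains true on $M$?

For a fixed product, $c_i(f)$ decays exponentially in $\la_i$, by Seeley's characterization of analytic functions \cite{Seeley}. Explicit rates were found by Sarnak \cite{Sarnak} on hyperbolic manifolds and by Zelditch \cite{Zelditch} on analytic manifolds. For smooth metrics, Lu, Sogge and Steinerberger \cite{LSS}, Wyman \cite{Wyman}, and Wyman, Xi and Zhang \cite{WXZ} gave thresholds beyond which the decay is faster than any power.

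Charron and Pagano \cite{CP} obtained an exponential bound whose constants depend neither on the factors nor on their number. For two factors, Greilhuber and Speciel \cite[Theorem 2.1]{GS} recently extended Zelditch's argument to show that, up to a polynomial loss, the exponential decay starts at $\la_{k_1}+\la_{k_2}$. They also proved that such decay forces the metric to be analytic.

\subsection{Main results}

Our purpose is to give an elementary proof of \cite[Theorem 1.1]{CP}, which is inequality \eqref{main} below. The proof yields it in a square-summed form.

\begin{theorem}\label{maintheorem}
There exist $c(M),C(M)>0$ with the following property. Let $n\geq1$, let $k_1,\dots,k_n$ be positive indices, not necessarily distinct, and let $f:=\prod_{j\leq n}\phi_{k_j}$. Then
\begin{equation}\label{mainsum}
\Big(\sum_{i\geq0}e^{2c\la_i}|c_i(f)|^2\Big)^{1/2}\leq\prod_{j\leq n}e^{C\la_{k_j}}.
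\end{equation}
In particular, for every $i\geq0$,
\begin{equation}\label{main}
\Big|\int_M\phi_i\prod_{j\leq n}\phi_{k_j}\Big|\leq e^{-c\la_i}\prod_{j\leq n}e^{C\la_{k_j}}.
\end{equation}
\end{theorem}

From now on, $f$ denotes such a product. Taking $C_1:=2C/c$ and $C_2:=c/2$ gives \cite[Corollary 1.2]{CP}:

\begin{corollary}
If $\la_i\geq C_1\sum_{j\leq n}\la_{k_j}$, then $|c_i(f)|\leq e^{-C_2\la_i}$.
\end{corollary}

The estimate behind Theorem \ref{maintheorem} also leads to a lower bound for $f$.

\begin{lemma}\label{lowerbound}
There exists $C_3(M)>0$ such that $\|f\|_{L^2(M)}\geq\prod_{j\leq n}e^{-C_3\la_{k_j}}$.
\end{lemma}

As in \cite{CP}, the upper and lower bounds together locate most of the mass of $f$.

\begin{theorem}\label{finite}
There exists $C_4(M)>0$ such that
$$\Big\|\sum_{i\in I}c_i(f)\phi_i\Big\|_{L^2(M)}\geq0.99\,\|f\|_{L^2(M)},\qquad\text{where } I:=\Big\{i:\la_i\leq C_4\sum_{j\leq n}\la_{k_j}\Big\}.$$
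\end{theorem}

\begin{remark}
In \cite[Lemma 1.3 and Theorem 1.5]{CP}, the constants corresponding to $C_3$ and $C_4$ depend on $n$. On the other hand, the lower bound is proved there for all smooth metrics, while our argument needs analyticity.
\end{remark}

The proof of \eqref{main} in \cite{CP} starts from the holomorphic extension theorem for eigenfunctions of Donnelly and Fefferman \cite{DF} and Lin \cite{Lin}. It then extends $f$ harmonically in each chart by a quantitative Cauchy-Kovalevskaya theorem, glues the extensions, and applies Green's formula. The argument of \cite{Zelditch,GS} gives a sharper threshold, which we do not recover. It rests on Boutet de Monvel's theorem on the complexified wave group \cite{BdM} and on bounds for eigenfunctions in Grauert tubes. We use none of these results. Analyticity enters only through Cauchy's estimate for the curvature tensor, and the equation $\Delta\phi=\la^2\phi$ is exploited by one integration by parts per derivative.

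The techniques that we combine are classical. Commuting $\Delta$ with $\nabla^m$ while tracking the growth in $m$ is the method of Bando \cite{Bando} for the analyticity of the Ricci flow (see also \cite{Kotschwar}). Commutator estimates and series such as \eqref{norm} go back to Nelson's analytic vectors \cite{Nelson}. The link between analyticity, powers of $\Delta$ and Fourier coefficients comes from Kotake and Narasimhan \cite{KN} and Seeley \cite{Seeley}. Proposition \ref{bernstein} is a real-variable counterpart of the extension theorem of \cite{DF,Lin}, and we prove it directly. For Lemma \ref{lowerbound}, we adapt to geodesics the reduction to one complex variable used, for instance, by Kovrijkine \cite{Kovrijkine}. Holomorphic extension along geodesics also appears in \cite{GS}.

\section{Definitions and notation}

\subsection{The manifold}
We write $V$ for the volume of $M$, $\nabla$ for the Levi-Civita connection, $R$ for the curvature tensor and $\|\cdot\|_p$ for the $L^p(M)$ norm. Functions are smooth and real-valued. (For a complex eigenbasis, one only has to insert complex conjugates.) There exists $S(M)$ such that every function $v$ satisfies the Sobolev inequality
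\begin{equation}\label{sobolev}
\|v\|_\infty\leq S\max_{0\leq l\leq d}\|\nabla^lv\|_1 .
\end{equation}
This follows from a partition of unity, by integrating $\partial_1\cdots\partial_d$ of each piece in its chart.

\subsection{Tensors}
All tensors are covariant, and $|T|$ is the Euclidean norm of the array of components of $T$ in an orthonormal frame. Permuting indices preserves this norm. Taking a trace over two indices multiplies it by at most $\sqrt d$.

We denote by $P*Q$ any tensor obtained from $\pm P\otimes Q$ by contracting some indices of $P$ (possibly none) with indices of $Q$, and reordering the others. By Cauchy-Schwarz, $|P*Q|\leq|P||Q|$, whatever the ranks. Since $\nabla g=0$, the Leibniz rule gives
\begin{equation}\label{leibniz}
|\nabla^m(P*Q)|\leq\sum_{j=0}^m\binom mj|\nabla^jP|\,|\nabla^{m-j}Q| .
\end{equation}
In this notation, the \emph{Ricci identity} says that if $T$ has rank $q$, then exchanging the two derivative indices of $\nabla^2T$ changes it by a sum of $q$ terms of the form $R*T$.

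\subsection{Laplace-Beltrami operator}
New derivative indices are placed first. For a tensor $T$, we let $\Delta T$ be minus the trace of $\nabla^2T$ over its first two indices. On functions, this is the Laplace-Beltrami operator. Integration by parts gives
\begin{equation}\label{parts}
\|\nabla T\|_2^2=\int_M\langle\Delta T,T\rangle\leq\|\Delta T\|_2\|T\|_2 .
\end{equation}

\section{Proof of Theorem \ref{maintheorem}}

\subsection{Outline of the proof}
In Sections \ref{seccurvature} and \ref{seccommutator}, we estimate the error made by commuting $\Delta$ with $\nabla^m$. In Section \ref{secbernstein}, we insert this estimate in \eqref{parts} and find that the $m$-th differentiation of an eigenfunction costs a factor $\la+O(m)$. In Section \ref{secfinal}, we sum these bounds into a submultiplicative norm, which controls the left-hand side of \eqref{mainsum}.

\subsection{Derivatives of the curvature}\label{seccurvature}
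The following standard bound is our only use of the analyticity of $g$.

\begin{lemma}\label{curvature}
There exists $B(M)\geq1$ such that $\|\nabla^jR\|_\infty\leq B^{j+2}j!$ for all $j\geq0$.
\end{lemma}

\begin{proof}
Let $PD(\rho)\subset\C^d$ be the polydisk of radius $\rho$ centered at $0$. Every point of $M$ is the center of a chart in which, after a dilation, the Christoffel symbols and the components of $g^{-1}$ and $R$ extend holomorphically to $PD(2)$ and are bounded there by some $K\geq1$.

Fix $j\geq1$. For $0\leq l\leq j$, let $\mu_l$ be the supremum of the moduli of the components of $\nabla^lR$ on $PD(2-l/j)$. A component of $\nabla^{l+1}R$ is a partial derivative of a component of $\nabla^lR$, minus $(l+4)d$ products of such a component with a Christoffel symbol. Hence Cauchy's estimate gives
$$\mu_{l+1}\leq\big(j+(l+4)dK\big)\mu_l\leq5dKj\,\mu_l\qquad(0\leq l<j),$$
and $\mu_j\leq K(5dKj)^j\leq K(5edK)^jj!$. At the real points of $PD(1)$, we have $|\nabla^jR|\leq(d\sqrt K)^{j+4}\mu_j$. Finitely many such neighborhoods cover $M$.
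\end{proof}

\subsection{Commuting the Laplacian with derivatives}\label{seccommutator}

\begin{lemma}\label{commutator}
For every function $u$ and every $m\geq0$,
$$|\Delta\nabla^mu-\nabla^m\Delta u|\leq2\sqrt d\,m^2E,\qquad\text{where } E:=\sum_{j=0}^m\binom mj|\nabla^jR|\,|\nabla^{m-j}u| .$$
\end{lemma}

\begin{proof}
Let $W:=\nabla^{m+2}u$. Exchange two adjacent indices of $W$, and let $q\leq m$ be the number of indices after them. By the Ricci identity, $W$ changes by a sum of $q$ terms $\nabla^{m-q}(R*\nabla^qu)$. By \eqref{leibniz} and $\binom{m-q}{j}\leq\binom mj$, this change has norm at most $mE$.

Permutations of indices are linear isometries, so $|W-\sigma\tau W|\leq|W-\sigma W|+|W-\tau W|$ for any two of them. The permutation $\sigma$ that moves the last two indices to the front is a product of $2m$ adjacent exchanges. Therefore $|W-\sigma W|\leq2m^2E$. The traces of $W$ and $\sigma W$ over the first two indices are $-\Delta\nabla^mu$ and $-\nabla^m\Delta u$, and the lemma follows.
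\end{proof}

\subsection{Derivatives of an eigenfunction}\label{secbernstein}
Set $A:=2d^{1/4}B$.

\begin{proposition}\label{bernstein}
Let $\Delta\phi=\la^2\phi$, with $\la\geq0$ and $\|\phi\|_2=1$. Define $b_0:=1$ and
$$b_m:=(\la+A)(\la+2A)\cdots(\la+mA).$$
Then, with $S':=(2^dS)^{1/2}$, we have for every $m\geq0$
$$\|\nabla^m\phi\|_2\leq b_m\qquad\text{and}\qquad\|\nabla^m\phi\|_\infty\leq S'b_{m+d}.$$
\end{proposition}

\begin{proof}
The first bound holds for $m=0$. Assume that it holds up to order $m$. Comparing the last $j$ factors of $b_m$ with their values at $\la=0$ gives $\frac{m!}{(m-j)!}\,b_{m-j}\leq A^{-j}b_m$. By Lemma \ref{curvature}, and since $A\geq2B$, the function $E$ associated with $u=\phi$ satisfies
$$\|E\|_2\leq\sum_{j=0}^m\frac{m!}{(m-j)!}\,B^{j+2}b_{m-j}\leq B^2b_m\sum_{j=0}^m(B/A)^j\leq2B^2b_m .$$
Lemma \ref{commutator} then gives $\|\Delta\nabla^m\phi\|_2\leq(\la^2+A^2m^2)b_m$. By \eqref{parts},
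$$\|\nabla^{m+1}\phi\|_2^2\leq(\la^2+A^2m^2)\,b_m^2\leq b_{m+1}^2,$$
which closes the induction.

For the second bound, let $v:=|\nabla^m\phi|^2$. The sequence $(b_m)$ is increasing, so \eqref{leibniz} and Cauchy-Schwarz give $\|\nabla^lv\|_1\leq2^db_{m+d}^2$ for $l\leq d$. It remains to apply \eqref{sobolev}.
\end{proof}

\subsection{The final step}\label{secfinal}

\begin{proof}[Proof of Theorem \ref{maintheorem}]
Let $r:=1/(2A)$ and, for a function $u$, define
\begin{equation}\label{norm}
N(u):=\sum_{m\geq0}\frac{r^m}{m!}\|\nabla^mu\|_\infty .
\end{equation}
By \eqref{leibniz}, $N(uv)\leq N(u)N(v)$.

Let $k\geq1$ and $s:=\la_k/A+d+1$. Proposition \ref{bernstein} and the binomial series for $(1-\frac12)^{-s}$ give
\begin{equation}\label{normphi}
N(\phi_k)\leq S'b_d\sum_{m\geq0}\frac{s(s+1)\cdots(s+m-1)}{m!}\,2^{-m}=S'b_d\,2^s\leq e^{C_0\la_k}.
\end{equation}
Here $C_0>0$ depends only on $M$, because $b_d$ is a fixed polynomial in $\la_k$ and $\la_k\geq\la_1>0$.

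Up to sign, $\Delta^mf$ is obtained from $\nabla^{2m}f$ by taking $m$ traces. By Parseval's identity,
$$\Big(\sum_i\la_i^{4m}|c_i(f)|^2\Big)^{1/2}=\|\Delta^mf\|_2\leq V^{1/2}d^{m/2}\|\nabla^{2m}f\|_\infty .$$
Set $c:=rd^{-1/4}$. Using $e^t\leq2\sum_m t^{2m}/(2m)!$ and the triangle inequality in $\ell^2$, we obtain
$$\Big(\sum_ie^{2c\la_i}|c_i(f)|^2\Big)^{1/2}\leq2\sum_{m\geq0}\frac{c^{2m}}{(2m)!}\|\Delta^mf\|_2\leq2V^{1/2}N(f)\leq2V^{1/2}\prod_{j\leq n}e^{C_0\la_{k_j}} .$$
Since $\sum_j\la_{k_j}\geq\la_1$, this proves \eqref{mainsum} with $C:=C_0+\la_1^{-1}\log(1+2V^{1/2})$.
\end{proof}

\begin{remark}
The series $\sum_mt^{2m}\Delta^mf/(2m)!$ is the harmonic extension of $f$ that is constructed chart by chart in \cite{CP}. Only the size of its terms is needed here.
\end{remark}

\section{Jensen lower bound}

We turn to Lemma \ref{lowerbound}. We bound the mean of $\log|\phi_k|$ from below. Such means add up under products, so no dependence on $n$ appears. We start with a classical fact in one variable.

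\begin{lemma}\label{onevariable}
Let $r,D>0$. There exists $K(r,D)$ such that every holomorphic function $h$ on the strip $\{|\operatorname{Im}z|<r\}$ with $|h|\leq1$ and $h(0)\neq0$ satisfies
$$\int_0^D\log\frac1{|h(t)|}\,dt\leq K\log\frac1{|h(0)|}.$$
\end{lemma}

\begin{proof}
The change of variable $w=\tanh(\pi z/4r)$ replaces the strip by the unit disk, and $[0,D]$ by $[0,\rho]$ for some $\rho<1$. Its derivative is bounded below on $[0,D]$, so we may work in the disk. By the factorization theorem of F.~Riesz \cite[Theorem 17.9]{Rudin}, $h$ is a Blaschke product times a zero-free function bounded by $1$. Both sides of the inequality are sums of non-negative contributions from the factors, so it is enough to treat a single factor.

Let $\rho':=(1+\rho)/2$. If the factor $h$ has no zero in $\{|w|<\rho'\}$, we apply Harnack's inequality to $\log(1/|h|)$ in that disk. Otherwise $|h(w)|=|w-a|/|1-\bar aw|$ with $0<|a|<\rho'$. In this case the integral is at most $\int_0^\rho\log(2/|t-a|)\,dt\leq4$, while $\log(1/|h(0)|)\geq\log(1/\rho')>0$.
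\end{proof}

\begin{proof}[Proof of Lemma \ref{lowerbound}]
Let $k\geq1$ and $L:=e^{C_0\la_k}$. Choose $p\in M$ with $|\phi_k(p)|\geq V^{-1/2}$. For a unit-speed geodesic $\gamma$ with $\gamma(0)=p$, set $h(t):=\phi_k(\gamma(t))/L$. Then $h^{(m)}=\nabla^m\phi_k(\dot\gamma,\dots,\dot\gamma)/L$, so \eqref{normphi} gives
$$\sum_{m\geq0}\frac{r^m}{m!}\sup_\R|h^{(m)}|\leq1 .$$
By Taylor's formula, $h$ extends holomorphically to $\{|\operatorname{Im}z|<r\}$, with $|h|\leq1$.

Apply Lemma \ref{onevariable} with $D$ the diameter of $M$, and integrate over the unit vectors $\theta=\dot\gamma(0)$. The map $(t,\theta)\mapsto\exp_p(t\theta)$, $0\leq t\leq D$, is onto $M$, and its Jacobian is bounded uniformly in $p$ by compactness. Since $\log(L/|\phi_k|)\geq0$, we get
$$\int_M\log\frac L{|\phi_k|}\leq K'(M)\log\big(LV^{1/2}\big).$$
As $\la_k\geq\la_1$, it follows that $V^{-1}\int_M\log|\phi_k|\geq-C_5\la_k$ for some $C_5(M)>0$. Jensen's inequality now yields
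$$\|f\|_2\geq V^{1/2}\exp\Big(\frac1V\int_M\log|f|\Big)\geq V^{1/2}\prod_{j\leq n}e^{-C_5\la_{k_j}},$$
and we take $C_3:=C_5+|\log V|/(2\la_1)$.
\end{proof}

\section{The finite approximation}

\begin{proof}[Proof of Theorem \ref{finite}]
Let $\Lambda:=\sum_{j\leq n}\la_{k_j}\geq\la_1$ and $C_4:=(C+C_3+\la_1^{-1}\log100)/c$. By \eqref{mainsum} and Lemma \ref{lowerbound},
$$\Big\|\sum_{i\notin I}c_i(f)\phi_i\Big\|_2\leq e^{(C-cC_4)\Lambda}\leq e^{(C+C_3-cC_4)\Lambda}\|f\|_2\leq\frac1{100}\|f\|_2 .$$
The theorem follows from the triangle inequality.
\end{proof}

\end{document}
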